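# WWPD elements of big mapping class groups: general graphs and arbitrary subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen proved that a mapping class is WWPD on the loop graph exactly when it is pseudo-Anosov on a finite-type witness. We prove this for every hyperbolic graph of arcs and curves satisfying two mild conditions. For the grand arc graph, this removes a hypothesis from a theorem of Abbott, Bar-Natan and Vadnere. For the loop graph, we also classify the WWPD and WPD elements of every subgroup, including elements of infinite type. We give applications to centralizers, acylindrical hyperbolicity and quasimorphisms.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type without boundary, with a complete hyperbolic metric of the first kind. A *curve* is a simple closed geodesic, and an *arc* is a properly embedded geodesic line. Two geodesics *cross* if they meet transversally. A *domain* is a component $Y$ of the complement of finitely many disjoint curves. It is open, and $\partial Y$ is the set of curves in its frontier.

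Lifts of homeomorphisms extend to $\partial\mathbb H^2$, so $\mathrm{Map}(S)$ acts on geodesics and on domains. A class preserving a finite-type domain $Y$ induces a mapping class of the punctured surface $Y$. The phrases "pseudo-Anosov on $Y$" and "the identity on $Y$" refer to this induced class.

Let a group $H$ act on a hyperbolic graph. For loxodromics $f,g$, we write $h_nf^\pm\to g^\pm$ if $h_nf^+\to g^+$ and $h_nf^-\to g^-$ in the Gromov boundary. Let $E_H(g)$ be the subgroup of $H$ fixing both $g^+$ and $g^-$. A loxodromic $g\in H$ is *WWPD for $H$* if every sequence $h_n\in H$ with $h_ng^\pm\to g^\pm$ eventually lies in $E_H(g)$. It is *WPD for $H$* if and only if it is WWPD and $E_H(g)$ is virtually cyclic [HM, Corollary 2.4].

### Previous results

* Suppose $S$ has an isolated puncture $p$. Rasmussen [R, Theorem 1.1] proved that $g$ is WWPD for the action of $\mathrm{Map}(S;p)$ on the loop graph if and only if $g$ preserves a finite-type subsurface containing $p$ and is pseudo-Anosov on it.
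* Horbez, Qing and Rafi [HQR] constructed, from a nondisplaceable finite-type subsurface, an action in which pseudo-Anosovs on that subsurface are WWPD.
* Abbott, Bar-Natan and Vadnere [ABV] proved the analogue of Rasmussen's theorem for the grand arc graph, *assuming* that the fixed points of $g$ are represented by grand ending laminations. They leave open whether all boundary points have this form.

Both classifications concern the full group, and both use a description of boundary points of the particular graph.

### General graphs

Let $\mathcal P$ be a finite, possibly empty, family of sets of ends of $S$. Let $M\le \mathrm{Map}(S)$ be the group of classes permuting $\mathcal P$. An *admissible graph* is a connected graph $X$ whose vertices are nonempty finite sets of pairwise disjoint curves and arcs, whose vertex and edge sets are $M$-invariant, and which satisfies:

* **(a)** the number of crossings between adjacent vertices is bounded;
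* **(b)** some compact subset of $S$ meets every curve and arc belonging to a vertex.

A *witness* is a domain that meets every vertex. If the vertices are single curves or arcs, (b) just says that there is a finite-type witness.

**Theorem A.** *Let $X$ be a hyperbolic admissible graph. Let $H\le M$ be normalized by some nonzero power of each Dehn twist. Then $g\in H$ is WWPD for $H$ if and only if $g$ preserves a finite-type witness and is pseudo-Anosov on it.*

For example, $H$ may be $M$, any normal subgroup, or any finite-index subgroup. Theorem A contains Rasmussen's theorem, and it gives the classification for the hyperbolic grand arc graphs of [BV] with no assumption on fixed points. It also covers:

* relative arc graphs based at finitely many isolated punctures [AFP];
* nonseparating curve graphs in finite positive genus [AV, R2];
* the separating curve graphs of [DFV], whenever they are hyperbolic.

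The proof uses no description of $\partial X$.

### Arbitrary subgroups

Now let $p$ be an isolated puncture, and let $G=\mathrm{Map}(S;p)$ act on the loop graph $L$. A *loop* will mean an **oriented** arc from $p$ to $p$; orientations are ignored when measuring distance in $L$. The witnesses for $L$ are the domains containing a neighbourhood of $p$.

A *region* is an increasing union of finite-type witnesses. For a region $\Sigma$ and $H\le G$, let $H_\Sigma$ be the subgroup of elements that are the identity on every finite-type witness contained in $\Sigma$.

For general subgroups the answer in Theorem A is false. There are loxodromics preserving no finite-type witness [Ba, AMP], and each is WPD for the cyclic group it generates. The general answer is as follows.

**Theorem B.** *Every loxodromic $g\in G$ has a smallest invariant region $\Sigma(g)$, called its support. Let $H\le G$ be any subgroup containing $g$.*

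1. *$g$ is WWPD for $H$ if and only if $H_K=H_{\Sigma(g)}$ for some finite-type witness $K\subset\Sigma(g)$.*
2. *$g$ is WPD for $H$ if and only if $H_K=1$ for some finite-type witness $K\subset\Sigma(g)$.*
3. *The group $E_H(g)/H_{\Sigma(g)}$ is always virtually cyclic.*

Behind this is a rigidity property of all loxodromics, WWPD or not.

**Theorem C.** *Let $f,g\in G$ be loxodromic, and let $h_n\in G$ satisfy $h_nf^\pm\to g^\pm$. After passing to a subsequence and multiplying each $h_n$ on the right by a power of $f$, the sequence $h_nc$ is eventually constant for every loop $c\subset\Sigma(f)$. The limit $\varphi$ is a bijection onto the set of loops in $\Sigma(g)$, and $\varphi f^k=g^l\varphi$ for some $k,l\ge1$.*

**Corollary D.** *Let $g\in G$ be loxodromic with $\Sigma(g)=S$.*

1. *For a subgroup $H$ containing $g$, the following are equivalent: $g$ is WWPD for $H$; $g$ is WPD for $H$; $H$ is discrete. In particular, every discrete subgroup containing $g$ is virtually cyclic or acylindrically hyperbolic.*
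2. *The centralizer of $g$ in $G$ is virtually cyclic.*
3. *Some homogeneous quasimorphism on $G$ is nonzero on $g$ if and only if no positive power of $g$ is conjugate in $G$ to its inverse.*

Twisting about distant curves to test WWPD is Rasmussen's idea. The use of subsurface projections to prove WWPD follows [BBF, HQR]. Unicorn arcs come from [HPW], and were used with infinite rays in [P, BW].

## 2. Standard facts

### Hyperbolic graphs

Let $f,g$ be loxodromic isometries of a hyperbolic graph $X$, let $h_n$ be isometries, and let $x\in X$. All translates $h\langle f\rangle x$ are quasigeodesics with the same constants. The Morse lemma and the usual estimates for Gromov products give the following.

* **(H1)** Suppose there is $C$ such that, for each $i\in\mathbb Z$, we have $d(h_ng^ix,g^ix)\le C$ for all large $n$. Then $h_ng^\pm\to g^\pm$.
* **(H2)** There is $R=R(f,g,x)$ such that, if $h_nf^\pm\to g^\pm$, then each $g^ix$ is within $R$ of $h_n\langle f\rangle x$ for all large $n$. This includes constant sequences.
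* **(H3)** Suppose $d(x,h_nx)$ is bounded and $h_n\xi\to\eta$ in $\partial X$. Then $h_n^{-1}\eta\to\xi$, and $h_n\xi_n\to\eta$ whenever $\xi_n\to\xi$ in $X\cup\partial X$.

### Surfaces

The *complexity* of a finite-type domain is the maximal number of disjoint curves in it. The domain is *large* if its complexity is positive. Disjoint proper subdomains of a large domain have strictly smaller total complexity.

A finite-type domain $K$ is *principal* if each component of $S\setminus K$ has infinite type and exactly one boundary curve. Principal domains exhaust $S$.

A *connected set* of curves is a finite set of at least two curves with connected union. Let $F$ be such a set, or a nonempty finite set of loops. We write $\langle F\rangle$ for the finite-type domain filled by $F$, which is the smallest domain containing $F$. A curve meets $\langle F\rangle$ if and only if it crosses a member of $F$.

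For a large finite-type domain $W$, the arc and curve graph $AC(W)$ is connected and hyperbolic. Distance in it is bounded in terms of intersection number. Pseudo-Anosovs act loxodromically and are WPD [MM, BF]. We use two further facts.

* **(S1)** Given a pseudo-Anosov $f\in\mathrm{Map}(W)$, a vertex $y\in AC(W)$ and $R>0$, there is $N$ with the following property. If $h\in\mathrm{Map}(W)$ and $h\langle f\rangle y$ passes within $R$ of both $f^{-N}y$ and $f^Ny$, then $hf^mh^{-1}=f^{\pm m}$ for some $m\ge1$. This is the usual bounded-overlap consequence of WPD; see [BF, Proposition 6].
* **(S2)** If $F$ is a connected set of curves, any group generated by nonzero powers of the twists $T_\alpha$, $\alpha\in F$, contains an element that is pseudo-Anosov on $\langle F\rangle$. Indeed, its image in $\mathrm{Map}(\langle F\rangle)$ is infinite and irreducible, so contains a pseudo-Anosov [I].

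## 3. Proof of Theorem A

Fix a vertex $x\in X$.

**Lemma 3.1.** *Every infinite-type witness $Y$, in particular $S$, contains a large finite-type witness.*

*Proof.* Take a principal domain $K$ containing $\partial Y$ and the compact set in (b). Each component of $S\setminus K$ is contained in $Y$ or disjoint from it, and has one boundary curve. Hence $Y\cap K$ is a finite-type domain. It is large if $K$ is big enough.

Every vertex has a member $\alpha$ meeting $Y$. Suppose $\alpha$ meets a component $Z\subset Y$ of $S\setminus K$. Since $\alpha$ also meets $K$, it crosses $\partial Z\subset Y$. So in all cases $\alpha$ meets $Y\cap K$. ∎

Let $W$ be a large finite-type witness. For a system $y$ of disjoint curves and arcs meeting $W$, let $\pi_W(y)\subset AC(W)$ be the set of classes of components of $y\cap W$. Put $d_W(y,z)=\operatorname{diam}(\pi_W(y)\cup\pi_W(z))$. These projections are equivariant. By (a),
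$$d_W(y,z)\le \lambda\, d(y,z)+1\qquad(y,z\in X),\tag{1}$$
where $\lambda$ depends only on $X$ and the topological type of $W$. In particular, an element of $M$ that preserves $W$ and is pseudo-Anosov on it is loxodromic on $X$.

Let $M_W$ be the group of elements of $M$ that preserve $W$ and are the identity on it.

**Lemma 3.2.** *The group $M_W$ has bounded orbits in $X$. Consequently, any two large finite-type witnesses intersect, and each Dehn twist has bounded orbits.*

*Proof.* Choose a product $f$ of twists about curves in $W$ that is pseudo-Anosov on $W$. Each $h\in M_W$ commutes with $f$, so it fixes $f^\pm$. By (H2), $d(x,hf^jx)\le R$ for some $j$. Since $h$ acts trivially on $AC(W)$, (1) gives $d_W(x,f^jx)\le\lambda R+1$. This bounds $|j|$ independently of $h$. Hence $d(x,hx)\le R+d(x,f^jx)$ is bounded.

If $W'$ were a large finite-type witness disjoint from $W$, then $M_{W'}$ would contain the loxodromic $f$, which is impossible.

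Finally, let $\delta$ be a curve. If some vertex does not cross $\delta$, then $T_\delta$ fixes it. Otherwise any large finite-type domain $V$ with $\delta\in\partial V$ is a witness, and $T_\delta\in M_V$. ∎

### Sufficiency

Suppose $g\in M$ preserves a finite-type witness $W$ and is pseudo-Anosov on it. We show that $g$ is WWPD for $M$, and hence for $H$.

**Lemma 3.3.** *The diameter of $\pi_W(h\langle g\rangle x)$ is uniformly bounded over all $h\in M$ with $hW\ne W$.*

*Proof.* Put $W'=hW$. By Lemma 3.2, $W$ and $W'$ intersect. They have equal complexity, so neither contains the other. Thus $\partial W$ meets $W'$ and $\partial W'$ meets $W$.

There is a constant $B$, independent of $h$, such that every vertex $y$ satisfies
$$d_{W'}(y,\partial W)>B\ \Longrightarrow\ d_W(y,\partial W')\le2.\tag{2}$$
This is Behrstock's inequality [Be], and we recall Leininger's proof. For large $B$, a component of $y\cap W'$ must cross $\partial W$ at least three times. One of the two segments between three consecutive crossings lies in $W$. This segment is a component of $y\cap W$ disjoint from $\partial W'$, which proves (2).

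Put $y_i=hg^ix$. Then $d_{W'}(y_i,y_j)=d_W(g^ix,g^jx)$ grows linearly in $|i-j|$. So the indices with $d_{W'}(y_i,\partial W)\le B$ lie in an interval of length bounded independently of $h$. Outside this interval, (2) gives $d_W(y_i,\partial W')\le2$. The remaining indices are controlled by (1). ∎

Let $h_n\in M$ satisfy $h_ng^\pm\to g^\pm$. By (H2), for each $N$ the orbit $h_n\langle g\rangle x$ eventually passes within $R$ of both $g^{-N}x$ and $g^Nx$. By (1), the diameter of its projection to $W$ tends to infinity. Lemma 3.3 gives $h_nW=W$ for large $n$.

Now apply (1) and (S1). For each large $n$ there are $m\ge1$ and $\epsilon=\pm1$ such that $h_ng^mh_n^{-1}$ and $g^{\epsilon m}$ induce the same class on $W$. Hence
$$g^{-\epsilon mj}h_ng^{mj}h_n^{-1}\in M_W\qquad\text{for all }j\in\mathbb Z.$$
By Lemma 3.2, $d(g^{\epsilon mj}x,\,h_ng^{mj}h_n^{-1}x)$ is bounded in $j$. So $h_n$ preserves $\{g^-,g^+\}$. Since $h_ng^\pm\to g^\pm$, it eventually fixes both points.

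### Necessity

Suppose $g$ is WWPD for $H$. Let $\mathcal A$ be the set of curves $\alpha$ such that some nonzero power of $T_\alpha$ fixes both $g^+$ and $g^-$. This set is $g$-invariant.

**Step 1. There is a principal domain $K$ such that every curve disjoint from $K$ lies in $\mathcal A$.**

Fix a large finite-type witness $W$. If the claim fails, there are curves $\alpha_n\notin\mathcal A$ disjoint from $g^iW$ for all $|i|\le n$. Let $t_n$ be a nonzero power of $T_{\alpha_n}$ normalizing $H$.

For $|i|\le n$ we have $g^{-i}t_ng^i\in M_W$. So $t_n^{\pm1}$ moves $g^ix$ by at most $C=\operatorname{diam}(M_Wx)$. Therefore
$$h_n=t_ngt_n^{-1}g^{-1}\in H$$
moves $g^ix$ by at most $2C$ for $|i|<n$. By (H1) and WWPD, $h_n$ fixes $g^\pm$ for large $n$.

Then the loxodromic $t_ngt_n^{-1}$ fixes $g^\pm$. Its only fixed points are $t_ng^\pm$, so $t_n^2$ fixes $g^\pm$. This contradicts $\alpha_n\notin\mathcal A$.

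Note that $\partial K\subset\mathcal A$, since $K$ is open, and that we may enlarge $K$ freely.

**Step 2. An invariant multicurve.**

For $\mathcal B\subset\mathcal A$, let $Z(\mathcal B)$ be the set of curves in $\overline K$ that cross no member of $\mathcal B$. Let $\Delta(\mathcal B)$ consist of the members of $Z(\mathcal B)$ that cross no member of $Z(\mathcal B)$. It is a finite set of disjoint curves. We claim:

> $(*)$ The set $Z(\mathcal B)$ consists of $\Delta(\mathcal B)$ together with all the curves in certain large components of $S\setminus\Delta(\mathcal B)$, each contained in $K$.

Let $z\in Z(\mathcal B)\setminus\Delta(\mathcal B)$. It belongs to a connected set $F\subset Z(\mathcal B)$, and every such set lies in $K$. Choose $F\ni z$ with $\langle F\rangle$ of maximal complexity.

Members of $\mathcal B$ miss $\langle F\rangle$, so every curve in $\langle F\rangle$ or in $\partial\langle F\rangle$ belongs to $Z(\mathcal B)$. By maximality, no member of $Z(\mathcal B)$ crosses $\partial\langle F\rangle$. Thus $\partial\langle F\rangle\subset\Delta(\mathcal B)$. Also, $\Delta(\mathcal B)$ misses $\langle F\rangle$. So $\langle F\rangle$ is a component of $S\setminus\Delta(\mathcal B)$, proving $(*)$.

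If $Z(\mathcal B)$ shrinks strictly as $\mathcal B$ grows, then either the total complexity of the components in $(*)$ drops, or these components stay the same and $\Delta(\mathcal B)$ loses a curve. This can happen only finitely often. Hence
$$Z(\mathcal B)=Z(\mathcal A)\quad\text{for some finite }\mathcal B\text{ with }\partial K\subset\mathcal B\subset\mathcal A.\tag{3}$$

A curve not contained in $\overline K$ crosses some curve disjoint from $K$. By Step 1, $Z(\mathcal A)$ is therefore the set of *all* curves that cross no member of $\mathcal A$. So $Z(\mathcal A)$ and $\Delta=\Delta(\mathcal A)$ are $g$-invariant and independent of $K$.

**Step 3. No infinite-type component of $S\setminus\Delta$ is a witness.**

Suppose such a component $Y$ is a witness. By Lemma 3.1, it contains a large finite-type witness $W$. Enlarge $K$ to contain $W$, and choose $\mathcal B$ as in (3).

Every curve meeting $W$ crosses a member of $\mathcal B$. Otherwise it would not cross $\partial K$, so it would lie in $K$ and belong to $Z(\mathcal B)=Z(\mathcal A)$. But by $(*)$, members of $Z(\mathcal A)$ miss $Y$.

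Since $W$ contains a curve, some $\alpha\in\mathcal B$ meets $W$. This $\alpha$ in turn crosses another member of $\mathcal B$. Let $F$ be the maximal connected subset of $\mathcal B$ containing $\alpha$, and put $V=\langle F\rangle$. The curves of $\partial V$ cross no member of $\mathcal B$, so they miss $W$. As $V$ meets $W$, we get $W\subset V$. Thus $V$ is a large finite-type witness.

For each $\beta\in F$, choose a nonzero power $t_\beta$ of $T_\beta$ fixing $g^\pm$. By (S2), the group they generate contains an element $f$ that is pseudo-Anosov on $V$. Then $f$ is loxodromic and fixes $g^\pm$, so $\{f^-,f^+\}=\{g^-,g^+\}$.

In particular, $t_\alpha$ fixes $f^\pm$. By (H2), $\langle f\rangle x$ lies in a bounded neighbourhood of $t_\alpha\langle f\rangle x$. By (1) and (S1), $t_\alpha^2$ commutes on $V$ with some $f^m$, $m\ge1$. So $f^m$ fixes the curve $\alpha\subset V$. This is impossible for a pseudo-Anosov.

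**Step 4. Conclusion.**

Take a power of $g$ preserving each component of $S\setminus\Delta$, and add to $\Delta$ its canonical reduction systems on the finite-type components. The resulting multicurve $\Delta'$ is $g$-invariant and has the same infinite-type complementary components.

Some power $g^k$ preserves every member of $\mathcal P$, preserves each curve of $\Delta'$ with its sides, and is the identity or pseudo-Anosov on each finite-type complementary component. Represent $g^k$ by a homeomorphism that is the identity near $\Delta'$. This gives a commuting product
$$g^k=g_1\cdots g_r,$$
with $g_j$ supported in the component $Y_j$ of $S\setminus\Delta'$. Each $g_j$ agrees with $g^k$ on the ends of $S$ in $Y_j$ and fixes the other ends. Hence $g_j\in M$.

If $Y_j$ is not a witness, then $g_j$ fixes a vertex. If $Y_j$ has finite type and $g^k$ is the identity on it, then $g_j$ is a product of commuting twists about $\partial Y_j$. Each of these has bounded orbits by Lemma 3.2.

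A finite product of commuting isometries with bounded orbits has bounded orbits, whereas $g^k$ is loxodromic. By Step 3, some $Y_j$ is therefore a finite-type witness on which $g^k$ is pseudo-Anosov. The witness $gY_j$ is also a component of $S\setminus\Delta'$, so $gY_j=Y_j$ by Lemma 3.2. Hence $g$ is pseudo-Anosov on $Y_j$. This proves Theorem A. ∎

## 4. Unicorns and the support of a loxodromic

From now on $G=\mathrm{Map}(S;p)$ acts on $L$, and $x$ is a vertex of $L$. Let $\Omega$ be the circle of all geodesic rays leaving the cusp $p$. Loops are points of $\Omega$, and $G$ acts on $\Omega$ by orientation-preserving homeomorphisms. Recall that such a homeomorphism, if it has a fixed point, fixes all its periodic points.

Bavard and Walker identify $\partial L$ equivariantly with the space of cliques of high-filling rays [BW]; see also Chen's appendix to [ABV]. For loxodromic $g$, let $A(g),B(g)\subset\Omega$ be the cliques corresponding to $g^+,g^-$. We use exactly the following facts.

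* **(R1)** These sets consist of simple rays that are not loops. Every ray in $A(g)$ crosses every ray in $B(g)$ [BW, Theorem 5.7.1].
* **(R2)** They are finite, nonempty, and alternate around $\Omega$. Indeed, they are the attracting and repelling fixed points of a power of $g$ with Morse–Smale dynamics [BW, Theorem 7.1.1]. We write $w(g)$ for their common cardinality.
* **(R3)** If $g_n$ are loxodromic and $g_n^+\to g^+$, then every neighbourhood of $A(g)$ contains $A(g_n)$ for large $n$ [R, Lemma 3.1]. The same holds for $B(g)=A(g^{-1})$.

Parametrize rays by arc length, with time $0$ on a fixed horocycle about $p$. Let $a\in A(g)$ and $b\in B(g)$. The initial segments $a(-\infty,t]$ and $b(-\infty,s]$ meet finitely often, because they are transverse and are disjoint deep in the cusp.

A crossing $a(t)=b(s)$ is a *corner* if these two segments have no other common point. Following $a$ to the corner and returning along $b$ gives a simple proper path. It is essential, since distinct geodesics of $\mathbb H^2$ with a common ideal endpoint are disjoint. The resulting loop is the *unicorn* of the corner. Let $U(g)$ be the set of unicorns of all pairs in $A(g)\times B(g)$.

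**Lemma 4.1.** *The set $U(g)$ depends only on $(g^-,g^+)$, and $U(hgh^{-1})=hU(g)$ for $h\in G$. It is a nonempty finite union of $\langle g\rangle$-orbits. In particular, its bounded subsets are finite.*

*Proof.* Crossings of $a$ and $b$ correspond to lifts of $b$ crossing a fixed lift of $a$. These lifts of $b$ are disjoint, so their order along $a$ is determined by their ideal endpoints. The same holds with $a$ and $b$ exchanged. A unicorn lifts to the geodesic joining the initial endpoints of two crossing lifts. So corners, their order and their unicorns are determined on $\partial\mathbb H^2$, and are $G$-equivariant.

Each pair $(a,b)$ has a corner. Indeed, start from any crossing, and pass to a minimal one among the finitely many crossings of its two initial segments.

As $t$ increases through the corners, $s$ decreases. So there are only finitely many corners between two given ones, and the corners are ordered like an interval of $\mathbb Z$.

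Some power $g^k$, $k\ge1$, fixes $a$ and $b$, and acts on this interval preserving order. It fixes no corner, because it fixes no loop. Hence the interval is $\mathbb Z$, and $g^k$ acts by a nontrivial translation. There are finitely many pairs $(a,b)$, so the lemma follows. ∎

**Lemma 4.2 (persistence).** *Let $f,g$ be loxodromic and $h_nf^\pm\to g^\pm$. Then each $u\in U(g)$ belongs to $h_nU(f)$ for all large $n$.*

*Proof.* Multiplying $h_n$ on the right by a power of $f$ changes neither the hypothesis nor the conclusion. By (H2), we may thus assume $d(x,h_nx)$ is bounded. Then $h_n^{-1}g^\pm\to f^\pm$ by (H3).

Choose disjoint intervals in $\Omega$ about the points of $A(g)\cup B(g)$. By (R3), for large $n$ the set $h_nA(f)$ lies in the intervals about $A(g)$, and $h_nB(f)$ lies in those about $B(g)$. Since $h_nA(f)$ and $h_nB(f)$ alternate, no interval contains two of their points. Thus $w(f)\le w(g)$.

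By symmetry $w(f)=w(g)$, so each interval contains exactly one point. The intervals can be arbitrarily small. So, given $a\in A(g)$ and $b\in B(g)$, there are $a_n\in h_nA(f)$ and $b_n\in h_nB(f)$ with $a_n\to a$ and $b_n\to b$.

Let $u$ come from the corner $a(t)=b(s)$. For small $\varepsilon>0$, the segments $a(-\infty,t+\varepsilon]$ and $b(-\infty,s+\varepsilon]$ meet exactly once, transversally. The corresponding segments of $a_n$ and $b_n$ are disjoint in a fixed small cusp neighbourhood, and converge in $C^1$ outside it. So for large $n$ they also meet exactly once, near the original corner. This crossing is a corner of $(a_n,b_n)$, and its unicorn is $u$. ∎

**Lemma 4.3 (rigidity).** *Suppose $h_ng^\pm\to g^\pm$ and all $h_n$ fix a common loop $c$. Then each $u\in U(g)$ is fixed by $h_n$ for all large $n$.*

*Proof.* The set $F=\{v\in U(g):d(c,v)\le d(c,u)\}$ is finite. By Lemma 4.2, $h_n^{-1}F\subset U(g)$ for large $n$. Since $h_n$ preserves distance to $c$, it then permutes $F$. So $u$ is periodic under $h_n$. As $h_n$ fixes $c\in\Omega$, it fixes $u$. ∎

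**Lemma 4.4.** *If $h\in G$ fixes every member of a nonempty finite set $F$ of loops, then $h$ is the identity on $\langle F\rangle$.*

*Proof.* The class $h$ preserves $\langle F\rangle$ and fixes a filling system of arcs there, so it has finite order on $\langle F\rangle$. Realize it by an orientation-preserving isometry of a finite-area hyperbolic metric on this punctured surface. The isometry rotates the cusp $p$ and preserves a ray leaving that cusp. Hence it is the identity. ∎

A loop is compact outside any neighbourhood of $p$, and every finite-type witness is filled by finitely many loops. So a loop or finite-type witness contained in a region $\bigcup K_n$ lies in some $K_n$. It follows that $G$ acts on regions by $h(\bigcup K_n)=\bigcup hK_n$.

Define
$$\Sigma(g)=\bigcup\{\langle F\rangle:\ F\subset U(g)\text{ finite and nonempty}\}.$$
This is a region invariant under $E_G(g)$. By Lemma 4.4, $G_{\Sigma(g)}$ is the pointwise stabilizer of $U(g)$. In particular, it is a normal subgroup of $E_G(g)$.

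**Lemma 4.5.** *Every $g$-invariant region $\Sigma$ contains $\Sigma(g)$.*

*Proof.* Choose a loop $c\subset\Sigma$, and let $K_n\subset\Sigma$ be the domain filled by $\{g^ic:|i|\le n\}$. It suffices to show that each $u\in U(g)$ lies in some $K_n$.

If not, $u$ crosses a curve $\delta_n\in\partial K_n$ for every $n$, so $T_{\delta_n}u\ne u$. But $T_{\delta_n}$ fixes $g^ic$ for $|i|\le n$. By (H1), $T_{\delta_n}g^\pm\to g^\pm$. This contradicts Lemma 4.3. ∎

Thus $\Sigma(g)$ is the smallest $g$-invariant region, as asserted in Theorem B.

## 5. Proofs of Theorems B and C and Corollary D

### Proof of Theorem C

As in Lemma 4.2, arrange that $d(x,h_nx)$ is bounded, so that $h_n^{-1}g^\pm\to f^\pm$.

For $u\in U(f)$, the sequence $h_nu$ is bounded. It eventually lies in $U(g)$, by Lemma 4.2 applied to $h_n^{-1}$. So it takes finitely many values. Likewise, for $v\in U(g)$, the sequence $h_n^{-1}v$ eventually lies in a finite subset of $U(f)$. Pass to a diagonal subsequence along which all these sequences are eventually constant.

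A loop $c\subset\Sigma(f)$ lies in $\langle F\rangle$ for some finite $F\subset U(f)$. For large $m,n$, the element $h_m^{-1}h_n$ fixes $F$ pointwise, so it fixes $c$ by Lemma 4.4. Thus $h_nc$ is eventually equal to a loop $\varphi(c)\subset\langle h_nF\rangle\subset\Sigma(g)$. The same argument for $h_n^{-1}$ gives an inverse to $\varphi$.

The set $U(g)$ has finitely many $\langle g\rangle$-orbits. So $\varphi$ sends two distinct points of some $\langle f\rangle$-orbit in $U(f)$ into one $\langle g\rangle$-orbit. That is, there are $c\in U(f)$, $k\ge1$ and $l\in\mathbb Z$ with $\varphi(f^kc)=g^l\varphi(c)$. Put
$$e_n=g^{-l}h_nf^kh_n^{-1}.$$
Then $e_n$ fixes $\varphi(c)$ for large $n$. Also $f^kh_n^{-1}g^\pm\to f^\pm$, so $e_ng^\pm\to g^\pm$ by (H3). By Lemmas 4.3 and 4.4, each loop in $\Sigma(g)$ is eventually fixed by $e_n$. Hence $\varphi f^k=g^l\varphi$.

Finally, choose $n(m)\to\infty$ so that $h_{n(m)}f^{km}c=g^{lm}\varphi(c)$. By (H3), the left side tends to $g^+$ as $m\to\infty$. Therefore $l\ge1$. ∎

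### Proof of Theorem B

Write $\Sigma=\Sigma(g)$. Lemma 4.3, applied to a constant sequence, gives:
$$\text{an element of }E_H(g)\text{ that fixes a loop belongs to }H_\Sigma.\tag{4}$$

**Part 3.** By (4), the group $E_H(g)/H_\Sigma$ acts freely on $U(g)$. Its infinite cyclic subgroup generated by $g$ has finitely many orbits. So this subgroup has finite index.

**Part 1.** Suppose $g$ is WWPD for $H$. Exhaust $U(g)$ by nonempty finite sets $F_1\subset F_2\subset\cdots$. If the stated condition fails, there are elements $h_n\in H_{\langle F_n\rangle}\setminus H_\Sigma$. By (H1), applied to an orbit in $U(g)$, we have $h_ng^\pm\to g^\pm$. So $h_n\in E_H(g)$ for large $n$. This contradicts (4).

Conversely, suppose $H_K=H_\Sigma$ for a finite-type witness $K\subset\Sigma$, and suppose $g$ is not WWPD for $H$. Then there are $h_n\in H\setminus E_H(g)$ with $h_ng^\pm\to g^\pm$. Right multiplication by powers of $g$ preserves these properties. By Theorem C, we may therefore assume that all $h_n$ agree on a finite set of loops filling $K$. Lemma 4.4 gives
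$$h_1^{-1}h_n\in H_K=H_\Sigma\le E_H(g).$$
So $h_ng^\pm=h_1g^\pm$ for all $n$. Taking the limit gives $h_1\in E_H(g)$, a contradiction.

**Part 2.** A finite-order element of $H_\Sigma$ fixes a point of $\Omega$, so it acts trivially on $\Omega$. By Lemma 4.4 it is the identity on every finite-type witness. Hence it is trivial, by the Alexander method [HMV].

Thus $H_\Sigma$ is torsion-free. The quotient in Part 3 is infinite and virtually cyclic, so $E_H(g)$ is virtually cyclic if and only if $H_\Sigma=1$. By Part 1, $g$ is therefore WPD if and only if $H_K=H_\Sigma=1$ for some finite-type witness $K\subset\Sigma$. Since $H_\Sigma\le H_K$, this is the stated condition. ∎

### Proof of Corollary D

The groups $G_K$, for finite-type witnesses $K$, form a neighbourhood basis of the identity in the Polish group $G$. Also $G_S=1$. When $\Sigma(g)=S$, the conditions in Theorem B(1) and B(2) both say that $H$ is discrete. A group with a WPD element is virtually cyclic or acylindrically hyperbolic [O]. This proves Part 1.

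The centralizer of $g$ lies in $E_G(g)$, so Theorem B(3) proves Part 2.

For Part 3, a homogeneous quasimorphism vanishes on any element with a positive power conjugate to its inverse. For the converse we use [BF, Proposition 5]. It gives a homogeneous quasimorphism nonzero on $g$, unless arbitrarily long segments of a quasi-axis of $g$ can be moved uniformly close to that quasi-axis with reversed orientation.

In the exceptional case, recentring by powers of $g$ gives $h_n\in G$ with $h_n(g^{-1})^\pm\to g^\pm$. Apply Theorem C with $f=g^{-1}$, whose support is also $S$. We may assume that both $h_n$ and $h_n^{-1}$ are eventually constant on every loop. By Lemma 4.4,
$$h_m^{-1}h_n\to1\quad\text{and}\quad h_mh_n^{-1}\to1\qquad(m,n\to\infty).$$
A Polish group is complete in its two-sided uniformity, so $h_n$ converges to some $h\in G$. This element acts on loops as $\varphi$, and therefore $hg^{-k}h^{-1}=g^l$. Comparing stable translation lengths gives $k=l$. ∎
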